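\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\tr}{tr}
\newcommand{\var}[2]{\mathrm{Var}_{#1}[#2]}
\newcommand{\cov}[3]{\mathrm{Cov}_{#1}[#2,#3]}
\newcommand{\pa}{{\langle\alpha\rangle}}
\newcommand{\bsu}{\boldsymbol{u}}
\newcommand{\bseta}{\boldsymbol{\eta}}
\newcommand{\Zk}{\mathbb{Z}/k\mathbb{Z}}

\title{A direct proof of the Bethe-zeta formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bethe free energy governs loopy belief propagation on a factor graph.
Watanabe's Bethe-zeta formula says that the determinant of its Hessian is the
reciprocal of a graph zeta function, up to explicit positive factors.
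The existing proof passes through the directed edge matrix, a determinant formula
of Ihara-Bass type and Schur complements. We give a proof, for all inference
families on all hypergraphs, that needs none of these. We expand the log
determinant of the Hessian as a sum over words in the factors, and sum each run of
a repeated letter as a geometric series. The constant words give the factor
variances, and the other words give the zeta function.
\end{abstract}

\section{Introduction}

Loopy Belief Propagation (LBP) approximates the marginals of a probability
distribution that factorizes along a hypergraph. Its fixed points are the
stationary points of the Bethe free energy \cite{YFW}. On a tree this function is
convex, but cycles can destroy the convexity. The Bethe-zeta formula describes
their effect exactly, by relating the Hessian to a product over prime cycles.
Watanabe and Fukumizu found the formula for binary pairwise models \cite{WF09}.
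Its general form is the main theorem of Watanabe's thesis \cite[Theorem 4.1]{W},
where it is applied to convexity and to the stability and uniqueness of fixed
points.

\subsection{Earlier proofs}

The proof in \cite{W} has four steps.
\begin{enumerate}
\item The product over prime cycles is written as a determinant indexed by
directed edges.
\item An operator decomposition and the identity $\det(I-XY)=\det(I-YX)$ turn this
into a determinant indexed by vertices. The result extends the Ihara-Bass formula
\cite{Ihara,Bass} to hypergraphs with matrix weights.
\item Block elimination removes the factor coordinates from the Hessian.
\item Two Schur complement identities, one for inverses and one for determinants,
match the outcomes of the second and third steps.
\end{enumerate}
The later accounts known to us, by Watanabe and Fukumizu \cite{WF11}, Mori and
Tanaka \cite{MT} and Mori \cite[Appendix A]{Mori}, also rest on the Ihara-Bass type
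formula and on elimination of the factor coordinates.

\subsection{Idea of our approach}

We observe that no elimination is needed. After a block diagonal normalization,
the whole Hessian has the form
\[
 I-\sum_{\alpha}B_\alpha,
 \qquad\text{where formally}\qquad
 B_\alpha+B_\alpha^2+B_\alpha^3+\cdots=A_\alpha ,
\]
and $A_\alpha$ is the matrix of weights for one step across the factor $\alpha$.
The log determinant is a sum over words in the $B_\alpha$. Summing over the
lengths of the runs leaves words in the $A_\alpha$ in which neighboring letters
differ. These words describe walks that do not backtrack, which is what the zeta
function counts.

Summation over runs is a classical device. It is the usual way to enumerate
Smirnov words, that is, words with no two equal neighbors
\cite[Section III.7]{FS}, and it is also the $t$-matrix resummation of multiple
scattering theory. We claim no novelty for it. In the study of LBP, the closest
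argument is that of Johnson, Chernyak and Chertkov \cite{JCC}. They expand the log
determinant of a Gaussian model in closed walks and absorb the backtracking parts
into geometric series. Combinatorial proofs of the Ihara-Bass formula for graphs
were given by Foata and Zeilberger \cite{FZ} and, in the regular case, by
Rangarajan \cite{R}. Our contribution is to recognize that the unreduced Hessian
has the above form, so that one resummation replaces all four steps.

\subsection{Overview}

Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:BZ} states the formula
and proves it. Section~\ref{sec:app}, which the proof does not use, recovers the
two determinant formulas and the positive definiteness condition of \cite{W}.
Section~\ref{sec:dis} is a short discussion.

\section{Preliminaries}\label{sec:pre}

Throughout, $H=(V,F)$ is a finite hypergraph. Each factor $\alpha\in F$ is a
non-empty subset of $V$, and $d_i$ is the number of factors that contain $i\in V$.

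\subsection{Inference families and the Bethe free energy}

An exponential family with sufficient statistic $\phi$ consists of the densities
$p_\theta=\exp(\langle\theta,\phi\rangle-\psi(\theta))$ with respect to a base
measure. The parameter $\theta$ ranges over the interior of the convex set where
$\psi$ is finite. There one has $\nabla\psi=\mathrm{E}_{p_\theta}[\phi]$ and
$\nabla^2\psi=\var{p_\theta}{\phi}$ \cite{Brown}. We assume that this variance
matrix is positive definite. Then $\theta\mapsto\eta=\nabla\psi(\theta)$ is a
diffeomorphism onto an open set $Y$ of \emph{expectation parameters}. Its inverse
is the gradient of the Legendre transform $\varphi$ of $\psi$, and hence
\begin{equation}\label{eq:legendre}
 \nabla^2\varphi(\eta)=\var{p_\theta}{\phi}^{-1}.
\end{equation}

\begin{defn}
An \emph{inference family} on $H$ consists of the following exponential families.
\begin{itemize}
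\item For each $i\in V$, a family $\mathcal E_i$ with statistic $\phi_i(x_i)$.
\item For each $\alpha\in F$, a family $\mathcal E_\alpha$ on
$x_\alpha=(x_i)_{i\in\alpha}$, with the product base measure and with statistic
$\phi_\alpha=(\phi_\pa,(\phi_i)_{i\in\alpha})$.
\end{itemize}
For $i\in\alpha$, the $x_i$-marginal of every member of $\mathcal E_\alpha$ is
required to lie in $\mathcal E_i$.
\end{defn}

Let $L$ be the open set of vectors $\bseta=\{\eta_\pa,\eta_i\}_{\alpha\in F,i\in V}$
such that $\eta_i\in Y_i$ and
$\eta_\alpha:=(\eta_\pa,(\eta_i)_{i\in\alpha})\in Y_\alpha$ for all $i$ and
$\alpha$. A point of $L$ specifies \emph{pseudomarginals} $b_i\in\mathcal E_i$ and
$b_\alpha\in\mathcal E_\alpha$. For $i\in\alpha$, the marginal of $b_\alpha$ lies
in $\mathcal E_i$ and has expectation parameter $\eta_i$, so it equals $b_i$. In
particular,
\begin{equation}\label{eq:consistent}
 \var{b_\alpha}{\phi_i}=\var{b_i}{\phi_i}\qquad(i\in\alpha).
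\end{equation}
For compatibility functions
$\Psi_\alpha=\exp\langle\bar\theta_\alpha,\phi_\alpha\rangle$, the \emph{Bethe free
energy} on $L$ is
\begin{equation}\label{eq:BFE}
 F_B(\bseta)=-\sum_{\alpha\in F}\langle\bar\theta_\alpha,\eta_\alpha\rangle
 +\sum_{\alpha\in F}\varphi_\alpha(\eta_\alpha)
 +\sum_{i\in V}(1-d_i)\varphi_i(\eta_i).
\end{equation}

\subsection{The graph zeta function}

A \emph{closed geodesic} of length $k$ is a sequence
$c=(\alpha_l\to i_l)_{l\in\Zk}$ of factors and vertices such that, for all $l$,
\begin{equation}\label{eq:geodesic}
 i_{l-1},i_l\in\alpha_l,\qquad i_{l-1}\neq i_l,\qquad \alpha_{l-1}\neq\alpha_l .
\end{equation}
(The last condition is not displayed in \cite[Subsection 3.1.1]{W} or in the
thesis's table of notation as part of the relation $\rightharpoonup$, but it is
stated after Theorem 2.2 there and used in the proofs. It is explicit in
\cite{MT}.) A closed geodesic is \emph{prime} if it is not a repetition of a
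shorter one. A \emph{prime cycle} is a prime closed geodesic taken up to rotation,
and $\mathfrak P_H$ is the set of prime cycles.

\begin{defn}
Let $\bsu=\{u^\alpha_{i\to j}\}$ assign an $r_j\times r_i$ matrix to each factor
$\alpha$ and each ordered pair of distinct vertices $i,j\in\alpha$. Put
\[
 \pi(c):=u^{\alpha_k}_{i_{k-1}\to i_k}\cdots u^{\alpha_2}_{i_1\to i_2}\,
 u^{\alpha_1}_{i_k\to i_1},
 \qquad
 \zeta_H(\bsu):=\prod_{\mathfrak p\in\mathfrak P_H}\det\big(I-\pi(\mathfrak p)\big)^{-1}.
\]
\end{defn}

The traces of the powers of $\pi(c)$, and so $\det(I-\pi(c))$, do not change when
$c$ is rotated. The number of closed geodesics grows at most exponentially with
the length, so the product converges for small weights. For other weights, as in
\cite{W}, $\zeta_H^{-1}$ is defined by analytic continuation. Thus
$\zeta_H(\bsu)^{-1}$ is the value at $z=1$ of the continuation of
$z\mapsto\zeta_H(z\bsu)^{-1}$. The proof below produces this continuation.

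Our only tool is the series
\begin{equation}\label{eq:logdet}
 -\log\det(I-X)=\sum_{n\ge1}\frac1n\tr X^n\qquad(\|X\|<1).
\end{equation}
Applied to each prime cycle, it gives the standard expression (cf.\ \cite{ST})
\begin{equation}\label{eq:logzeta}
 \log\zeta_H(z\bsu)
 =\sum_{\mathfrak p\in\mathfrak P_H}\sum_{m\ge1}\frac{z^{m|\mathfrak p|}}{m}\tr\pi(\mathfrak p)^m
 =\sum_{k\ge2}\frac{z^k}{k}\sum_{|c|=k}\tr\pi(c)
\end{equation}
for small $z$, where $c$ runs over closed geodesics. Indeed, every closed geodesic
is the $m$-fold repetition of a unique prime one, and a prime cycle $\mathfrak p$
has $|\mathfrak p|$ distinct rotations.

\section{Bethe-zeta formula}\label{sec:BZ}

\begin{thm}[Bethe-zeta formula, {\cite[Theorem 4.1]{W}}]\label{thm:BZ}
Fix an inference family on $H$ and a point $\bseta\in L$, and let
\begin{equation}\label{eq:u}
 u^\alpha_{i\to j}:=\var{b_j}{\phi_j}^{-1}\cov{b_\alpha}{\phi_j}{\phi_i}.
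\end{equation}
Then
\[
 \zeta_H(\bsu)^{-1}=\det(\nabla^2F_B)\,
 \prod_{\alpha\in F}\det\var{b_\alpha}{\phi_\alpha}\,
 \prod_{i\in V}\big(\det\var{b_i}{\phi_i}\big)^{1-d_i},
\]
where the Hessian is taken in the coordinates $\{\eta_\pa,\eta_i\}$.
\end{thm}

\subsection{Two lemmas}

The first lemma puts the Hessian in the form announced in the introduction. We
treat each symbol $\pa$ as one more vertex, which belongs to the factor $\alpha$
only. So we set
\[
 \hat V:=V\cup\{\pa:\alpha\in F\},\qquad \hat\alpha:=\alpha\cup\{\pa\},\qquad d_\pa:=1 .
\]
The Hessian is a block matrix indexed by $\hat V$. We define two kinds of matrices
of the same shape.
\begin{itemize}
\item $D$ is block diagonal, with blocks $D_i:=\var{b_i}{\phi_i}$ for $i\in V$ and
$D_\pa:=\var{b_\alpha}{\phi_\pa}$. It is positive definite.
\item $A_\alpha$ has $(j,i)$ block $D_j^{-1}\cov{b_\alpha}{\phi_j}{\phi_i}$ for
distinct $i,j\in\hat\alpha$, and its other blocks are zero. For distinct
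$i,j\in\alpha$ this block is $u^\alpha_{i\to j}$.
\end{itemize}

\begin{lem}\label{lem:hessian}
Each $I+A_\alpha$ is invertible, and
\[
 (\nabla^2F_B)\,D=I-\sum_{\alpha\in F}\big(I-(I+A_\alpha)^{-1}\big),
 \qquad
 \det(I+A_\alpha)=\frac{\det\var{b_\alpha}{\phi_\alpha}}{\prod_{i\in\hat\alpha}\det D_i}.
\]
\end{lem}

\begin{proof}
By Eq.~\eqref{eq:consistent}, the matrix $C_\alpha:=D(I+A_\alpha)$ is the direct
sum of $\var{b_\alpha}{\phi_\alpha}$, on the indices $\hat\alpha$, and the blocks
$D_i$ with $i\notin\hat\alpha$. This gives the invertibility and the determinant.
By Eq.~\eqref{eq:legendre}, it also shows that $C_\alpha^{-1}-D^{-1}$ is
$\nabla^2\varphi_\alpha-\bigoplus_{i\in\hat\alpha}D_i^{-1}$ padded with zeros.
Every $i\in\hat V$ lies in exactly $d_i$ of the sets $\hat\alpha$, and
$1-d_\pa=0$. Hence Eq.~\eqref{eq:BFE} gives
\[
 \nabla^2F_B=D^{-1}+\sum_{\alpha\in F}\big(C_\alpha^{-1}-D^{-1}\big).
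\]
Multiply by $D$ on the right.
\end{proof}

The second lemma is the summation over runs. Call $(\alpha_l)_{l\in\Zk}\in F^k$
\emph{reduced} if $\alpha_{l-1}\neq\alpha_l$ for all $l\in\Zk$.

\begin{lem}\label{lem:runs}
Let $A_\alpha$ $(\alpha\in F)$ be any square matrices of one size, and let
$B_\alpha(z):=I-(I+zA_\alpha)^{-1}$. For small $z$,
\[
 -\log\det\Big(I-\sum_{\alpha}B_\alpha(z)\Big)
 =\sum_\alpha\log\det(I+zA_\alpha)
 +\sum_{k\ge2}\frac{z^k}{k}\sum_{(\alpha_l)\in F^k\text{ reduced}}
 \tr(A_{\alpha_k}\cdots A_{\alpha_1}).
\]
\end{lem}

\begin{proof}
Take $z$ so small that $\sum_\alpha\|B_\alpha\|<1$. Then all the series below
converge absolutely. By Eq.~\eqref{eq:logdet}, the left side is
\[
 \sum_{n\ge1}\frac1n\sum_{w\in F^n}\tr B_w,\qquad B_w:=B_{w_n}\cdots B_{w_1}.
\]
Call $l\in\mathbb Z/n\mathbb Z$ a \emph{break} of the word $w$ if
$w_{l-1}\neq w_l$. We sort the words by their number $k$ of breaks, which is never
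one.

The words with no break are the powers of a single letter $\alpha$. For each
$\alpha$ they contribute $-\log\det(I-B_\alpha)=\log\det(I+zA_\alpha)$.

Now fix $n$ and $k\geq2$. Since the trace is cyclic, the sum of $\tr B_w$ over the
words with $k$ breaks, one of them at $l$, does not depend on $l$. Adding over the
$n$ values of $l$ counts each word with $k$ breaks $k$ times. Therefore
\[
 \frac1n\sum_{w:\ k\text{ breaks}}\tr B_w
 =\frac1k\sum_{w:\ k\text{ breaks, one at }1}\tr B_w .
\]
As $n$ varies, the words on the right are $\alpha_1^{m_1}\cdots\alpha_k^{m_k}$
with $(\alpha_l)$ reduced and all $m_l\ge1$, each occurring once. Sum over
$m_1,\dots,m_k$, using
\[
 \sum_{m\ge1}B_\alpha^m=(I-B_\alpha)^{-1}-I=zA_\alpha .
\]
The result is the $k$-th term in the statement.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BZ}}

\begin{proof}
Let $(\alpha_l)\in F^k$ be reduced. Expanding in blocks gives
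\[
 \tr(A_{\alpha_k}\cdots A_{\alpha_1})
 =\sum_{i_1,\dots,i_k\in\hat V}
 \tr\big[(A_{\alpha_k})_{i_k,i_{k-1}}\cdots(A_{\alpha_1})_{i_1,i_k}\big].
\]
A term vanishes unless $i_{l-1}$ and $i_l$ are distinct elements of $\hat\alpha_l$
for every $l$. In that case $i_l$ lies in both $\hat\alpha_l$ and
$\hat\alpha_{l+1}$, and $\alpha_l\ne\alpha_{l+1}$, so $i_l$ is a vertex of $V$.
The remaining terms are therefore indexed by the sequences $c$ that satisfy
Eq.~\eqref{eq:geodesic}, and they equal $\tr\pi(c)$.

By Eq.~\eqref{eq:logzeta}, the last sum in Lemma~\ref{lem:runs} is thus
$\log\zeta_H(z\bsu)$. Exponentiating, we obtain
\begin{equation}\label{eq:main}
 \zeta_H(z\bsu)^{-1}=\det\Big(I-\sum_{\alpha\in F}B_\alpha(z)\Big)
 \prod_{\alpha\in F}\det(I+zA_\alpha)
\end{equation}
for small $z$. The right side is rational in $z$, so it is the analytic
continuation of the left side. It is regular at $z=1$, and by
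Lemma~\ref{lem:hessian} its value there is
\[
 \det(\nabla^2F_B)\,\prod_{\alpha\in F}\det\var{b_\alpha}{\phi_\alpha}\,
 \prod_{i\in\hat V}(\det D_i)^{1-d_i}.
\]
Since $d_\pa=1$, the last product may be taken over $V$.
\end{proof}

\begin{example}
Suppose that $H$ has two factors $\alpha$ and $\beta$. The reduced sequences
alternate between them, so the last sum in Lemma~\ref{lem:runs} is
$-\log\det(I-z^2A_\alpha A_\beta)$. Here the lemma can be checked by hand:
\[
 (I+zA_\alpha)(I-B_\alpha-B_\beta)(I+zA_\beta)=I-z^2A_\alpha A_\beta .
\]
If the factors share at most one vertex, then $\tr(A_\alpha A_\beta)^m=0$ for all
$m\geq1$, because the diagonal blocks of $A_\alpha$ and $A_\beta$ vanish. So
$\zeta_H=1$, as expected when there is no cycle.
\end{example}

\section{Applications}\label{sec:app}

\subsection{The two determinant formulas}

The two determinant formulas that are inputs to the proof in \cite{W} can be read
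off from the above computation.

Let $\mathcal M(\bsu)$ be the directed edge matrix. Its blocks are indexed by the
pairs $(\alpha\to j)$ with $j\in\alpha$. The block in row $(\alpha\to j)$ and
column $(\beta\to i)$ is $u^\alpha_{i\to j}$ if $i\in\alpha\smallsetminus j$ and
$\beta\ne\alpha$, and is zero otherwise. Then
$\tr\mathcal M(\bsu)^k=\sum_{|c|=k}\tr\pi(c)$, and Eqs.~\eqref{eq:logdet} and
\eqref{eq:logzeta} give
\begin{equation}\label{eq:first}
 \zeta_H(z\bsu)^{-1}=\det\big(I-z\mathcal M(\bsu)\big).
\end{equation}
This is \cite[Theorem 3.1]{W}. In particular, Theorem~\ref{thm:BZ} also holds with
$\det(I-\mathcal M(\bsu))$ on its left side.

The derivation of Eq.~\eqref{eq:main} used only the positions of the non-zero
blocks. It therefore holds for arbitrary weights $\bsu$, with $A_\alpha$ indexed
by $V$ and built from the blocks $u^\alpha_{i\to j}$. If every $I+A_\alpha$ is
invertible, the case $z=1$ is the Ihara-Bass type formula \cite[Theorem 3.2]{W}.

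\subsection{Positive definiteness condition}

The next statement is proved in \cite[Theorem 4.2]{W} for multinomial and
fixed-mean Gaussian families, by constructing a path in $L$ for each case; see
also \cite{WF11}. Eq.~\eqref{eq:main} supplies a path of matrices that works for
every inference family.

\begin{cor}
Let $\bsu$ be given by Eq.~\eqref{eq:u}. If $\mathcal M(\bsu)$ has no eigenvalue
in $[1,\infty)$, then $\nabla^2F_B(\bseta)$ is positive definite.
\end{cor}

\begin{proof}
For $z\in[0,1]$, the matrix $D(I+zA_\alpha)=(1-z)D+zC_\alpha$ is positive
definite. So
\[
 K(z):=\Big(I-\sum_\alpha B_\alpha(z)\Big)D^{-1}
 =D^{-1}+\sum_\alpha\Big(\big((1-z)D+zC_\alpha\big)^{-1}-D^{-1}\Big)
\]
is a continuous path of real symmetric matrices from $D^{-1}$ to $\nabla^2F_B$. By
Eqs.~\eqref{eq:main} and \eqref{eq:first}, $\det K(z)$ is a positive multiple of
$\det(I-z\mathcal M(\bsu))$, which does not vanish on $[0,1]$. Hence no eigenvalue
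of $K(z)$ changes sign.
\end{proof}

\section{Discussion}\label{sec:dis}

We obtained the Bethe-zeta formula from the series for the log determinant and the
geometric series. The proof shows where each part of the formula comes from. The
normalization $D$ and the constant words produce the variances, and the words with
at least two runs produce the zeta function. The coordinates $\eta_\pa$ need no
separate treatment. Each of them belongs to one factor only, so no closed geodesic
visits it and its exponent $1-d_\pa$ is zero.

The argument depends on the coefficients $1-d_i$, which make the Hessian equal to
$D^{-1}$ plus one correction for each factor. The thesis \cite{W} suggests looking
for a similar formula for the Kikuchi free energy. It would be interesting to know
whether a summation over runs can be carried out for nested regions.

\end{document}
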